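# The exact hypotheses of the three tensors theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three tensors theorem of Szawiel and Zawadowski says that if a monoidal structure ⊗ distributes over a monoidal structure ⊙, then the free ⊙-monoid on the ⊗-unit is canonically a ⊗-monoid. That theorem and its extension by Fiore and Saville assume three colimit-preservation conditions on each tensor. We prove both results under strictly weaker hypotheses. In the original setting, two of the three conditions on ⊙ can be deleted, and the third can be exchanged for a condition on ⊗. We then show that this is optimal: for every combination of the twelve standard preservation conditions, and for strong, oplax and lax distributivity, we decide whether the theorem holds.

## 1. Introduction

### 1.1 Setting

Let $\mathcal C$ carry monoidal structures $(\otimes,I,\alpha,\lambda,\rho)$ and $(\odot,J)$. Put
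$$G_X=-\otimes X,\qquad QX=X\odot X .$$
An *oplax distributivity* consists of natural maps
$$\delta:(A\odot B)\otimes X\to(A\otimes X)\odot(B\otimes X),\qquad \kappa:J\otimes X\to J$$
making each $G_X$ an oplax ⊙-monoidal functor, such that $\alpha:G_YG_X\to G_{X\otimes Y}$ and $\rho:\mathrm{Id}\to G_I$ are monoidal transformations. It is *strong* if $\delta$ and $\kappa$ are invertible; this is the notion used in [SZ]. Reversing $\delta$ and $\kappa$ gives a *lax* distributivity.

The unqualified words "monoid" and "homomorphism" refer to ⊙. A *near-semiring* is a monoid $(N,\mu,e)$ with a ⊗-monoid structure $(\nu,\eta)$ such that
$$\nu(\mu\otimes 1)=\mu(\nu\odot\nu)\delta,\qquad \nu(e\otimes1)=e\kappa. \tag{1}$$
We say that $\mathcal C$ *has a web monoid* if the free monoid $\eta:I\to W$ exists and exactly one $\nu$ makes it a near-semiring with ⊗-unit $\eta$.

In the strong case this is precisely the conclusion of the three tensors theorem. The first equation of (1) is the "main diagram" of [SZ]. The second is then automatic: $k=(J\otimes\eta)\rho_J$ is a section of $\kappa$, hence its inverse, and $\nu(e\otimes 1)k=e$ by the unit law.

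For $*\in\{\otimes,\odot\}$, let $L^*_+$, $L^*_f$, $L^*_c$ be the conditions that $*$ preserves, in its left variable, binary coproducts, filtered colimits and reflexive coequalizers respectively. Define $R^*_+,R^*_f,R^*_c$ likewise for the right variable. These are the *twelve conditions*. An *ω-colimit* is the colimit of a sequence $A_0\to A_1\to\cdots$.

### 1.2 Previous results

Szawiel and Zawadowski [SZ] proved that a strong distributivity gives a web monoid under the six conditions
$$L^\otimes_+,\ L^\otimes_f,\ R^\otimes_f,\qquad L^\odot_+,\ L^\odot_f,\ R^\odot_f. \tag{2}$$
They also proved a fibred version, and mentioned lax, oplax and left-handed distributivity as variants of their definition.

The strongest later result known to me is due to Fiore and Saville [FS]. They allow oplax distributivity (their *nsr-categories*). Assuming (2), with ω-colimits in place of filtered colimits, they construct free near-semirings and identify $W$ as the initial one.

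Both proofs use the description of $W$ as a list object, $W\cong J+I\odot W$. This description is false in general without $L^\odot_+$. Free monoids may still exist, by results of Kelly [K], Fiore and Hur [FH], Vallette [V] and Lack [L]. We shall see that their existence does not suffice for a web monoid.

### 1.3 New results

**Theorem A.** *Let $\mathcal C$ have an oplax distributivity. Suppose that $\mathcal C$ has binary coproducts and ω-colimits, that every $G_X$ preserves them, and that $Q$ preserves ω-colimits. Suppose also that one of the following holds:*

- *(a) every $-\odot B$ preserves binary coproducts;*
- *(b) every $B\odot-$ preserves binary coproducts;*
- *(c) $Q$ preserves binary coproducts;*
- *(d) $\mathcal C$ has reflexive coequalizers and every $G_X$ preserves them.*

*Then:*

1. *All free monoids exist, $\mathcal C$ has a web monoid $W$, and $W$ is the initial near-semiring.*
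2. *The free near-semiring on $S$ exists whenever $S\otimes-$ preserves ω-colimits.*
3. *If the distributivity is strong, $W\otimes V$ is the free monoid on $V$.*

*Moreover, suppose the structure is given on a fibration, by functors and natural transformations over the base, and each fibre satisfies these hypotheses. Then over every base morphism there is exactly one near-semiring morphism between the web monoids.*

Call a set $H$ of the twelve conditions *sufficient*, for a given type of distributivity, if every cocomplete category with such a distributivity that satisfies $H$ has a web monoid. In the lax case, ask only that $W$ exist and carry some ⊗-monoid structure.

**Theorem B.**

1. *For strong distributivity, $H$ is sufficient if and only if it contains*
   - *both $L^\otimes_+$ and $L^\otimes_f$;*
   - *either $R^\otimes_f$, or both $L^\odot_f$ and $R^\odot_f$; and*
   - *at least one of $L^\odot_+,\ R^\odot_+,\ R^\otimes_+,\ L^\otimes_c$.*
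2. *For oplax distributivity, $H$ is sufficient if and only if it contains $L^\otimes_+,L^\otimes_f,L^\odot_f,R^\odot_f$ and at least one of $L^\odot_+,R^\odot_+,L^\otimes_c$.*
3. *For lax distributivity, no $H$ is sufficient.*

*For every insufficient $H$ there is a cocomplete example satisfying $H$ in which $W$ exists but there is no morphism $W\otimes W\to W$ at all.*

Thus there are exactly eight minimal sufficient sets in the strong case and three in the oplax case. The list (2) is minimal in neither. In particular:

- $L^\odot_f$ and $R^\odot_f$ can both be deleted from the theorem of [SZ].
- The set $\{L^\otimes_+,L^\otimes_f,R^\otimes_f,L^\otimes_c\}$ gives that theorem with no preservation hypothesis on ⊙. So does $\{L^\otimes_+,L^\otimes_f,R^\otimes_f,R^\otimes_+\}$.
- Reversing ⊗ gives the classification for left-handed distributivity, for which (2) is not sufficient.

The proof of Theorem A has two main steps. We first show only that every object maps to *some* monoid (§2). Applying this in an auxiliary category produces a free monoid with a parametrised universal property (§3). The passage from that property to near-semirings (§4) follows the method of [FPT, FS]. All the counterexamples come from one twisting construction (§5).

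## 2. Every object maps to a monoid

Only ⊙ occurs in §§2–3. We suppress its associativity and unit constraints.

**Proposition 2.1.** *Let $\mathcal D$ be a monoidal category with binary coproducts and ω-colimits, in which $Q$ preserves ω-colimits. Suppose that (a), (b) or (c) holds in $\mathcal D$, or that $\mathcal D$ has reflexive coequalizers. Then every object $V$ admits a morphism to a monoid.*

We use the following lemma.

**Lemma 2.2.** *Let $i_n:A_n\to A_{n+1}$ be a sequence with colimit $j_n:A_n\to T$. Let $e_0:J\to A_0$ and put $e_{n+1}=i_ne_n$. Suppose that maps $m_n:QA_n\to A_{n+1}$ satisfy*

- *(T1) $m_n(e_n\odot1)=i_n=m_n(1\odot e_n)$;*
- *(T2) $j_{n+2}\,m_{n+1}\,Qi_n=j_{n+1}m_n$.*

*Then $\mu\, Qj_n=j_{n+1}m_n$ defines a multiplication on $T$ with unit $e=j_0e_0$. It is associative if either of the following holds for all $n$:*

- *(T3) $m_{n+1}(m_n\odot i_n)=m_{n+1}(i_n\odot m_n)$;*
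- *(T4) $\mu(\mu\odot\mu)$ and $\mu(1\odot\mu)(1\odot1\odot\mu)$ agree after precomposition with $j_n^{\odot4}$.*

*Proof.* The map $\mu$ exists by (T2), since $Q$ preserves the colimit. The unit laws hold on each $j_n$ by (T1).

The maps $j_n^{\odot 4}=QQj_n$ form a colimit cocone. So (T4) makes its two maps equal, and precomposing them with $1\odot1\odot1\odot e$ gives associativity.

Finally, (T3) gives associativity after precomposition with each $j_n^{\odot3}$. This implies (T4), because
$$(1\odot1\odot\mu)j_n^{\odot4}=j_{n+1}^{\odot3}(i_n\odot i_n\odot m_n).\qquad\square$$

*Proof of Proposition 2.1.* In each case we construct such a sequence with $A_0=J+V$.

**The case of reflexive coequalizers.** Together with binary coproducts, these give all coequalizers. Let $m_n:QA_n\to A_{n+1}$ be the joint coequalizer of the pair $(e_n\odot1,\,1\odot e_n)$ and, if $n\geq1$, of the pairs
$$(Qi_{n-1},\ e_n\odot m_{n-1}),\qquad(m_{n-1}\odot i_{n-1},\ i_{n-1}\odot m_{n-1}).$$
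Put $i_n=m_n(e_n\odot1)$. The three pairs give (T1), (T2) and (T3).

**Cases (a) and (b).** Reversing ⊙ reduces (b) to (a). For (a) we use the finite stages of the construction in [BJT]. Put $B_0=J$ and $B_{p+1}=J+V\odot B_p$, with injections $z$ and $c$. Define $i:B_p\to B_{p+1}$ by $i=z$ for $p=0$, and then by $iz=z$ and $ic=c(V\odot i)$. Write $i^p$ for a composite of $p$ such maps.

By (a) we may define $\mu_{p,q}:B_p\odot B_q\to B_{p+q}$ by
$$\mu_{0,q}=1,\qquad \mu_{p+1,q}(z\odot1)=i^{p+1},\qquad\mu_{p+1,q}(c\odot1)=c(V\odot\mu_{p,q}).$$
These maps satisfy
$$\mu_{p,0}=1,$$
$$\mu_{p+1,q}(i\odot1)=i\mu_{p,q}=\mu_{p,q+1}(1\odot i),$$
$$\mu_{p+q,r}(\mu_{p,q}\odot1)=\mu_{p,q+r}(1\odot\mu_{q,r}).$$
We prove the three lines in order, each by induction on $p$. The case $p=0$ is immediate. Consider the identities for $p+1$. On the summand $c$, each side is $c(V\odot-)$ applied to the corresponding side for $p$. On the summand $z$, all sides equal $i^{p+1}$ in the first line, $i^{p+2}$ in the second, and $i^{p+1}\mu_{q,r}$ in the third.

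Now take $A_n=B_{2^n}$, $i_n=i^{2^n}$ and $m_n=\mu_{2^n,2^n}$. The identities give (T1)–(T3).

**Case (c).** First, any two parallel maps out of $J$ are equal. To see this, let $\iota_1,\iota_2$ and $\nabla$ be the injections and codiagonal of $J+J$. The maps $\nabla\odot1$ and $1\odot\nabla$ agree on $Q\iota_1$ and $Q\iota_2$, so they are equal by (c). Precomposing with $\iota_1\odot\iota_2$ gives $\iota_2=\iota_1$.

We therefore write $e$ for every map out of $J$. If $A$ receives such a map, put $l=1\odot e$ and $r=e\odot1$, both maps $A\to QA$.

For $g,g':QA\to Y$, let $\theta:Q(A+A)\to Y$ be the unique map with $\theta\,Q\iota_1=g$ and $\theta\,Q\iota_2=g'$. Define
$$\langle g,g'\rangle=\theta(\iota_1\odot\iota_2):QA\to Y.$$
Then
$$k\langle g,g'\rangle=\langle kg,kg'\rangle,\qquad\langle a\odot b,\,a'\odot b'\rangle=a\odot b',$$
$$\langle g,g'\rangle l=gl,\qquad\langle g,g'\rangle r=g'r.$$
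The first identity is clear. In the second, $a,b,a',b'$ have domain $A$ and $\theta=[a,a']\odot[b,b']$. The last two follow from $\iota_1e=\iota_2e$.

Let $s_1,s_2,s_3:A\to A^{\odot3}$ be the coordinate inclusions, which have $1$ in one position and $e$ in the others. The second identity gives
$$s_3\odot s_1=\langle s_3\odot s_2,\ s_2\odot s_1\rangle:QA\to A^{\odot6}.$$
Postcomposing with $g^{\odot3}$ yields
$$e\odot g\odot e=\langle\, e\odot gl\odot gl,\ \ gr\odot gr\odot e\,\rangle. \tag{3}$$
So $e\odot g\odot e$ depends only on $gl$ and $gr$.

Now put
$$A_{n+1}=A_n^{\odot3},\qquad i_n=e\odot1\odot e,\qquad m_n=\langle e\odot1\odot1,\ 1\odot1\odot e\rangle.$$
Then $m_nl=m_nr=i_n$, which is (T1). By (3), two maps $QA\to A_k$ that agree on $l$ and $r$ become equal after $i_k$. Applied to $m_{n+1}Qi_n$ and $i_{n+1}m_n$, this gives (T2).

Using the same fact twice, two maps $QQA\to A_k$ that agree on the four coordinate inclusions become equal after $i_{k+1}i_k$. The two composites in (T4) are $j_{n+3}$ composed with
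$$i_{n+2}m_{n+1}(m_n\odot m_n)\quad\text{and}\quad m_{n+2}\big(i_{n+1}i_n\odot m_{n+1}(i_n\odot m_n)\big).$$
By (T1), both restrict to $i_{n+2}i_{n+1}i_n$ on every coordinate inclusion. Hence (T4) holds. $\square$

## 3. From some monoid to a stably free monoid

Let $(G,\delta,\kappa)$ be an oplax monoidal endofunctor and $M$ a monoid. For $a:GA\to M$ and $b:GB\to M$, put
$$a\cdot b=\mu(a\odot b)\delta:G(A\odot B)\to M.$$
This product is natural in $A$ and $B$, is associative, and has unit $e\kappa:GJ\to M$.

For a monoid $N$, call $g:GN\to M$ *additive* if $g\,G\mu=g\cdot g$ and $g\,Ge=e\kappa$. For $G=\mathrm{Id}$ these are the homomorphisms. Equation (1) says that $\nu:G_NN\to N$ is additive.

Two closure properties follow directly from the definitions.

- If $g:GN\to M$ and $g':G'M\to M'$ are additive, so is $g'\circ G'g:G'GN\to M'$.
- If $g$ is additive and $\tau:G'\to G$ is a monoidal transformation, then $g\tau_N$ is additive.

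**Theorem 3.1.** *Let $\mathcal C$ satisfy the hypotheses of Proposition 2.1. Let $\Phi$ consist of binary coproducts and ω-colimits, together with reflexive coequalizers in the last case of that proposition. Let $\mathcal G$ be the class of oplax monoidal endofunctors preserving $\Phi$-colimits.*

*For every $V$ there are a monoid $FV$ and a map $\eta:V\to FV$ with the following property. For every $G\in\mathcal G$, every monoid $M$ and every $f:GV\to M$, there is exactly one additive $g:GFV\to M$ with $g\,G\eta=f$.*

We call this property *stability*. Taking $G=\mathrm{Id}$ shows that $FV$ is the free monoid on $V$.

*Proof.* Work in a universe in which $\mathcal C$ is small. A *test* is a triple $(G,M,f)$ as in the statement, abbreviated to $f$. In particular, every map $h$ from $V$ to a monoid is a test, with $G=\mathrm{Id}$.

Define a category $\mathcal D$ as follows. An object is an object $A$ of $\mathcal C$ together with a map $a_f:GA\to M$ for each test $f$, such that
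$$g\circ G(a_h)=a_{g\circ Gh} \tag{4}$$
for all monoids $N,M$, all $h:V\to N$, all $G\in\mathcal G$ and all additive $g:GN\to M$. A morphism $(A,a)\to(B,b)$ is a map $k:A\to B$ with $b_f\,Gk=a_f$ for all $f$. The family $f\mapsto f$ makes $V$ into an object $\mathbf V$ of $\mathcal D$.

*The category $\mathcal D$ is monoidal.* Give $A\odot B$ the family $a_f\cdot b_f$, and give $J$ the family $e\kappa$. Condition (4) holds for $J$ because $g\,Ge=e\kappa$. It holds for the product because
$$g\,G(a_h\cdot b_h)=(g\cdot g)\,G(a_h\odot b_h)=(g\,Ga_h)\cdot(g\,Gb_h).$$
The constraints of ⊙ are morphisms of $\mathcal D$ because the product $\cdot$ is associative and unital. The forgetful functor $U:\mathcal D\to\mathcal C$ is strict monoidal and reflects isomorphisms.

*The functor $U$ creates $\Phi$-colimits.* Let $C$ be the colimit in $\mathcal C$ of a $\Phi$-diagram in $\mathcal D$. Every $G\in\mathcal G$ preserves it, so the given families induce unique maps $c_f:GC\to M$. Condition (4) can be checked on the legs of the colimit $GC$, where it holds by assumption. The same check shows that a map out of $C$ induced by a cocone in $\mathcal D$ is a morphism of $\mathcal D$.

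It follows that $U$ preserves and reflects $\Phi$-colimits, so $\mathcal D$ inherits the hypotheses of Proposition 2.1. Hence there are a monoid $(T,t)$ in $\mathcal D$ and a morphism $h:\mathbf V\to(T,t)$. Explicitly, $T$ is a monoid in $\mathcal C$, each $t_f$ is additive, and $t_f\,Gh=f$.

The map $h$ is itself a test. So $p=t_h:T\to T$ is a homomorphism with $ph=h$, and (4) gives $pp=t_{ph}=p$.

Idempotents split in $\mathcal C$, through the colimit of $T\xrightarrow{p}T\xrightarrow{p}\cdots$. Write $p=sr$ with $r:T\to FV$ and $rs=1$. The maps $r\mu(s\odot s)$ and $re$ make $FV$ a monoid for which $r$ and $s$ are homomorphisms; each equation can be checked after composing with the monomorphism $s$. Put $\eta=rh$.

For a test $f$, the map $t_f\,Gs$ is additive, and $t_f\,Gs\,G\eta=t_f\,G(ph)=f$. Conversely, let $g$ be additive with $g\,G\eta=f$. Applying (4) to the additive map $g\,Gr$ gives
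$$g\,Gr=g\,Gr\,Gp=t_{g\,G(rh)}=t_f .$$
Therefore $g=t_f\,Gs$. $\square$

## 4. Proof of Theorem A

Theorem 3.1 applies, and $\mathcal G$ contains all $G_X$ and their composites.

**Part 1.** Let $W=FI$. The left unit law and (1) say exactly that $\nu$ is the additive extension of $\eta$'s required action $\lambda:I\otimes W\to W$. By stability there is exactly one such $\nu$.

The map $\nu(1\otimes\eta)\rho:W\to W$ is a homomorphism. Its restriction along $\eta$ is $\lambda(1\otimes\eta)\rho_I=\eta$, so it is the identity. This is the right unit law.

The maps $\nu(\nu\otimes1)$ and $\nu(1\otimes\nu)\alpha$ are additive maps $G_WG_WW\to W$. Both restrict along $G_WG_W\eta$ to $\nu(\lambda\otimes1)$, so they are equal. This is associativity.

Let $K$ be a near-semiring, and let $h:W\to K$ be the unique homomorphism with $h\eta=\eta_K$. The additive maps $h\nu$ and $\nu_K(h\otimes h)$ both restrict to $h\lambda$ on $I\otimes W$. They are therefore equal, and $W$ is initial.

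**Part 2.** We use the chain of [FS], and suppress the constraints of ⊗. Put
$$N_0=FI,\qquad N_{n+1}=F(I+S\otimes N_n),$$
with generator maps $\eta_n:I\to N_n$ and $s_n:S\otimes N_n\to N_{n+1}$. The connecting homomorphisms are $k_0=F\iota_1$ and $k_{n+1}=F(1+S\otimes k_n)$.

By Lemma 2.2 with $m_n=k_n\mu$, the colimit $N$ is a monoid and the legs are homomorphisms. The maps $\eta_n$ and $s_n$ induce $\eta:I\to N$ and $s:S\otimes N\to N$.

*Claim.* Given a monoid $M$ and maps $t:S\otimes M\to M$ and $f:X\to M$, there is exactly one additive $f^\sharp:N\otimes X\to M$ with
$$f^\sharp(\eta\otimes1)=f,\qquad f^\sharp(s\otimes1)=t(S\otimes f^\sharp).$$

The functors $G_X$, $Q$ and $S\otimes-$ preserve the colimit. So these conditions say that the components $g_n:N_n\otimes X\to M$ are additive and satisfy
$$g_n(\eta_n\otimes1)=f,\qquad g_{n+1}(s_n\otimes1)=t(S\otimes g_n).$$
By stability, and because $G_X$ preserves binary coproducts, this recursion has exactly one solution. The sequence $g_{n+1}(k_n\otimes1)$ is also a solution, so the $g_n$ form a cocone. This proves the claim.

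Take $M=N$ and $t=s$, and put $\nu=(1_N)^\sharp$. The left unit law holds by definition. Both $\nu(1\otimes\eta)$ and $1_N$ satisfy the conditions for $\eta^\sharp$. Both $\nu(\nu\otimes1)$ and $\nu(1\otimes\nu)$ satisfy those for $\nu^\sharp$. So $N$ is a near-semiring. Put $\sigma=s(S\otimes\eta):S\to N$, and note that $\nu(\sigma\otimes1)=s$.

Given a near-semiring $K$ and $\tau:S\to K$, take $M=K$, $t=\nu_K(\tau\otimes1)$ and $h=(\eta_K)^\sharp:N\to K$. Then $h\sigma=\tau$. Both $h\nu$ and $\nu_K(h\otimes h)$ satisfy the conditions for $h^\sharp$, so $h$ is a near-semiring morphism. Any near-semiring morphism $h'$ with $h'\sigma=\tau$ satisfies $h's=t(S\otimes h')$, and hence equals $h$.

**Part 3.** If $G_V$ is strong monoidal, then $G_VW$ is a monoid, and the additive maps out of it are exactly its homomorphisms. Stability then says that it is free on $I\otimes V\cong V$.

**The fibred statement.** Let $b:O\to O'$ be a base morphism, and let $c:K\to W(O')$ be cartesian over $b$. The maps $\mu(c\odot c)$, $\nu(c\otimes c)$, $eJ(b)$ and $\eta I(b)$ factor uniquely through $c$ by vertical maps. These make $K$ a near-semiring, since each axiom can be checked after composing with $c$.

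For the same reason, near-semiring morphisms $W(O)\to W(O')$ over $b$ correspond to vertical ones $W(O)\to K$. There is exactly one, by Part 1. Uniqueness makes $W$ a functor on the base. $\square$

## 5. Proof of Theorem B

### 5.1 Sufficiency

Conditions $L^\odot_f$ and $R^\odot_f$ together imply that $Q$ preserves ω-colimits, because the diagonal of $\omega\times\omega$ is cofinal. In the strong case there is also a natural isomorphism
$$QX\cong(I\otimes X)\odot(I\otimes X)\cong(I\odot I)\otimes X.$$
So in that case $R^\otimes_f$ implies that $Q$ preserves ω-colimits, and $R^\otimes_+$ implies (c). Theorem A now gives sufficiency in parts 1 and 2.

### 5.2 A twisting construction

Let $\mathbf 2=\{0<1\}$, with meet written as a product. Let $\mathcal E$ have a strong or oplax distributivity. Suppose that functors $d,u,v:\mathcal E\to\mathbf 2$ satisfy:

- (i) $d_I=1$ and $d_{A\otimes B}=d_Ad_B$;
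- (ii) $w_I=0$ and $w_{A\otimes B}=w_Ad_B\vee d_Aw_B$, for $w=u,v$;
- (iii) $w_J=0$ and $w_{A\odot B}=w_A\vee w_B$, for $w=d,u$;
- (iv) the free monoid $W$ on $I$ exists, and $u_W=v_W=1$.

On $\widetilde{\mathcal E}=\mathcal E\times\mathbf 2$ define
$$(A,x)\odot(B,y)=(A\odot B,\ x\vee y),$$
$$(A,x)\otimes(B,y)=(A\otimes B,\ xd_B\vee d_Ay\vee u_Av_B),$$
with units $(J,0)$ and $(I,0)$.

**Lemma 5.1.** *The category $\widetilde{\mathcal E}$ has a distributivity of the same type as $\mathcal E$. Its free monoid on the ⊗-unit is $\widetilde W=(W,0)$, and there is no morphism $\widetilde W\otimes\widetilde W\to\widetilde W$.*

*Suppose that $\mathcal E$ has nonempty small colimits and that $d$ and $v$ preserve them. Then $\widetilde{\mathcal E}$ inherits each of the twelve conditions that holds in $\mathcal E$, except possibly those $L^\otimes_k$ for which $u$ does not preserve colimits of type $k$.*

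*Proof.* By (i) and (ii), the unit laws hold in the second coordinate. Also, both bracketings of $(A,x)\otimes(B,y)\otimes(C,z)$ have second coordinate
$$xd_Bd_C\vee d_Ayd_C\vee d_Ad_Bz\vee u_Av_Bd_C\vee u_Ad_Bv_C\vee d_Au_Bv_C.$$
By (iii), the source and target of $\delta$ have equal second coordinates, and likewise for $\kappa$. So all constraints lift from $\mathcal E$. They are coherent because the projection to $\mathcal E$ is faithful.

The monoids in $\widetilde{\mathcal E}$ are the pairs $(M,x)$ with $M$ a monoid, so $(W,0)$ is free on $(I,0)$. By (iv), $\widetilde W\otimes\widetilde W=(W\otimes W,1)$, which has no morphism to $(W,0)$.

Finally, colimits are computed coordinatewise. The last assertion follows from the defining formulas, since the maps $x\mapsto x\vee y$ and $x\mapsto xy$ on $\mathbf 2$ preserve nonempty joins. $\square$

### 5.3 The examples

In every example below, $d$ and $v$ preserve all nonempty small colimits. Between posets, every monotone map preserves reflexive coequalizers. Between chains, it also preserves binary coproducts.

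In Examples 1–4, $\mathcal E$ is a chain with top element $\infty$, ⊙ is addition, $J=0$ and $I=1$. The element $\infty$ is absorbing for both operations, except that $0\otimes\infty=\infty\otimes0=0$. The only $a\geq1$ with $a+a\le a$ is $\infty$, so $W=\infty$. Writing $[P]$ for the truth value of $P$, we put
$$d_a=[a\geq1],\qquad v_a=[a\geq2],\qquad u_a=[a=\infty],$$
except that Example 2 changes $u$. Conditions (i)–(iv) follow at once from the definitions.

**Example 1.** Take $\mathbb N\cup\{\infty\}$ with ⊗ ordinary multiplication. The distributivity is strong, all twelve conditions hold, and $u$ preserves binary joins. So $\widetilde{\mathcal E}$ satisfies all conditions but $L^\otimes_f$.

**Example 2.** In Example 1, take $u=v$ instead. Now (iii) holds for $u$ only as the inequality $u_a\vee u_b\le u_{a+b}$. The proof of Lemma 5.1 then gives a lax distributivity and is otherwise unchanged. All twelve conditions hold in $\widetilde{\mathcal E}$.

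**Example 3.** Take $\mathrm{Ord}\cup\{\infty\}$, with ordinal addition and with $a\otimes x=x\cdot a$, the ordinal sum of $a$ copies of $x$. This chain has all small joins. The distributivity is strong, since $x(a+b)=xa+xb$.

Ordinal sum and product preserve nonempty small suprema in their second arguments, which gives $R^\odot_f$ and $L^\otimes_f$. A set of ordinals has an ordinal supremum, so $u$ preserves all small joins. Hence $\widetilde{\mathcal E}$ satisfies all conditions but $R^\otimes_f$ and $L^\odot_f$.

**Example 4.** On the same chain, put $a\otimes x=\max(a,x)$ if $a,x\geq1$, and $a\otimes x=0$ otherwise. This preserves small joins in both variables. It also satisfies
$$(a+b)\otimes x\le(a\otimes x)+(b\otimes x),\qquad 0\otimes x=0,$$
so the distributivity is oplax. Here $\widetilde{\mathcal E}$ satisfies all conditions but $L^\odot_f$.

**Example 5.** Let $\mathcal E$ be the category of *graphs*: sets with an arbitrary binary relation $\to$, and relation-preserving maps. It is cocomplete. A cocone is a colimit exactly when it is a colimit on vertices and every edge of its apex is the image of an edge in the diagram.

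Let $A\odot B$ be the disjoint union with all edges from $A$ to $B$ added, and let $J=\varnothing$. Let $A\otimes X$ be the lexicographic product. Its vertex set is $A\times X$, and
$$(a,x)\to(a',x')\iff a\to a'\ \text{ or }\ (a=a'\text{ and }x\to x').$$
The unit $I$ is one vertex without a loop. The usual associativity, unit and distributivity bijections of sets are graph isomorphisms, so we have a strong distributivity.

Put
$$d_A=[A\neq\varnothing],\qquad v_A=[A\text{ has an edge}],\qquad u_A=[A\text{ has a loop}].$$
Conditions (i)–(iii) follow from the definitions. The unit laws force the multiplication of a monoid to be the codiagonal on vertices. So monoids are the graphs with the total relation, $W$ is one vertex with a loop, and (iv) holds.

We now apply the description of colimits.

- The product ⊙ preserves connected colimits in each variable. It does so on vertices, and an added edge lifts because its endpoint in the colimit lifts.
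- The functor $-\otimes X$ preserves all colimits. To lift an edge, lift either the edge $a\to a'$ or the single vertex $a=a'$.
- The functor $A\otimes-$ preserves every colimit in which any two vertices lift to a common object of the diagram. This includes filtered colimits and coequalizers.
- The functor $u$ preserves coproducts. It also preserves filtered colimits, since a loop in the colimit comes from an edge whose endpoints are identified at some stage.

Thus $\widetilde{\mathcal E}$ satisfies all conditions but $L^\odot_+,R^\odot_+,R^\otimes_+,L^\otimes_c$.

**Example 6.** In Example 5, replace ⊗ by the box product:
$$(a,x)\to(a',x')\iff(a\to a'\text{ and }x=x')\ \text{ or }\ (a=a'\text{ and }x\to x').$$
The distributivity bijection is still a graph morphism in the oplax direction, and (i)–(iv) still hold. Each edge comes from one edge and one vertex, so this product preserves all colimits in each variable. Thus $\widetilde{\mathcal E}$ satisfies all conditions but $L^\odot_+,R^\odot_+,L^\otimes_c$.

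**Example 7.** Let $\mathcal E$ be the poset of intervals $[a,b]$, with $a\in\mathbb N$, $b\in\mathbb N\cup\{\infty\}$ and $a\le b$, ordered by inclusion. With $0\cdot\infty=0$, put
$$[a,b]\odot[a',b']=[a+a',b+b'],\qquad[a,b]\otimes[a',b']=[aa',bb'].$$
The distributivity is strong, with $J=[0,0]$, $I=[1,1]$ and $W=[0,\infty]$. Nonempty joins are given by $[\min a_i,\sup b_i]$, and both products preserve them in each variable.

Let $d,v,u$ be the truth values of $b\geq1$, $b\geq2$ and $a<b$. Conditions (i)–(iv) hold. For $u$ this uses the finiteness of $a$ and $a'$, which gives
$$a+a'<b+b'\iff a<b\ \text{ or }\ a'<b',$$
$$aa'<bb'\iff(a<b\text{ and }b'\geq1)\ \text{ or }\ (b\geq1\text{ and }a'<b').$$
A directed family of singletons is constant, so $u$ preserves directed joins. Hence $\widetilde{\mathcal E}$ satisfies all conditions but $L^\otimes_+$.

To make this poset cocomplete, adjoin a least element $\bot$. Let $\zeta(x)=J$ if $J\le x$, and $\zeta(x)=\bot$ otherwise. Set
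$$\bot\odot x=x\odot\bot=\bot\otimes x=\bot,\qquad x\otimes\bot=\zeta(x).$$
For old elements, $J\le x$ means that the left endpoint of $x$ is $0$. So for old $x$ and $y$:

- $J\le x\odot y$ if and only if $J\le x$ and $J\le y$;
- $J\le x\otimes y$ if and only if $J\le x$ or $J\le y$;
- $x\otimes J=J\otimes x=J$.

These facts give $\zeta(x)\le x\otimes y$, $\zeta(x\odot y)=\zeta(x)\odot\zeta(y)$ and $\zeta(x\otimes y)=x\otimes\zeta(y)$. We also have $\zeta(I)=\bot$, $\zeta(J)=J$ and $\zeta(x)\otimes w=\zeta(x)$ for every $w$. These are all the nontrivial new instances of monotonicity, distributivity, associativity and the unit laws.

The preservation conditions persist. Indeed $\zeta$ preserves joins, and adding $\bot$ to a nonempty family changes neither its join nor the join of its image under a monotone map. The free monoid $\widetilde W$ is unchanged.

### 5.4 Necessity

Reversing ⊙ exchanges $L^\odot$ with $R^\odot$ and does not change the object $W$. We therefore have cocomplete counterexamples satisfying every condition outside each of the following sets.

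| Type | Conditions omitted | Example |
|---|---|---|
| strong (hence oplax) | $L^\otimes_+$ | 7 |
| strong (hence oplax) | $L^\otimes_f$ | 1 |
| strong | $R^\otimes_f,L^\odot_f$ | 3 |
| strong | $R^\otimes_f,R^\odot_f$ | 3 reversed |
| strong | $L^\odot_+,R^\odot_+,R^\otimes_+,L^\otimes_c$ | 5 |
| oplax | $L^\odot_f$ | 4 |
| oplax | $R^\odot_f$ | 4 reversed |
| oplax | $L^\odot_+,R^\odot_+,L^\otimes_c$ | 6 |
| lax | none | 2 |

A set $H$ that violates the criterion of Theorem B is disjoint from the omitted set in some row of the appropriate type. The corresponding example satisfies $H$ and has no morphism $W\otimes W\to W$. $\square$

## 6. Locally presentable categories

Examples 3 and 4 use a large chain. The following observation, a form of doctrinal adjunction, shows that they cannot be replaced by locally presentable examples.

**Proposition 6.1.** *Let $\mathcal C$ be locally presentable, with an oplax distributivity satisfying $L^\otimes_+$, $L^\otimes_f$ and $L^\otimes_c$. If the free monoid $W$ on $I$ exists, then $\mathcal C$ has a web monoid.*

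*Proof.* Each $G_X$ preserves all nonempty small colimits. For a monoid $M$, consider the presheaf $P=\mathcal C(G_X-,M)$. The diagonal $P(0)\to P(0)\times P(0)$ is bijective, and $P(0)$ is nonempty because $e\kappa\in P(J)$. So $P$ sends all small colimits to limits, and is represented by some $\varepsilon:G_XH\to M$.

The comma category $G_X/M$ is monoidal under the product $\cdot$ of §3, and its monoids are the additive maps into $M$. Its terminal object $(H,\varepsilon)$ is its terminal monoid. Hence $H$ is a monoid, and homomorphisms $W\to H$ correspond to additive maps $G_XW\to M$.

Freeness of $W$ therefore gives stability for every $G_X$. Since $G_WG_W\cong G_{W\otimes W}$, this is all that the construction of the web monoid in §4 used. $\square$
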